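\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\nc}{\mathbb{C}}
\newcommand{\nd}{\mathbb{D}}
\newcommand{\np}{\mathbb{P}}
\newcommand{\nz}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Poincar\'e invariants in higher dimension}
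\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all Abel--Jacobi maps $\Hilb^m_V\to\Pic^m_V$ of smooth projective varieties of any given dimension $n\geq 2$. They are exactly the maps $\np(\FF)\to P$, where $\FF$ is an arbitrary coherent sheaf on an arbitrary abelian variety $P$. Up to a smooth factor, every singularity occurs on the Hilbert scheme of a surface at a smooth very ample curve.

We then show that the Poincar\'e invariants of D\"urr, Kabanov and Okonek have no deformation invariant extension to dimension $n\geq 3$. Even where their obstruction theory is perfect, the resulting number can change within a deformation class. Finally, we classify the deformation invariants of the Picard complex which are defined in all dimensions. They are the functions of its class in $K$-theory modulo algebraic equivalence.
\end{abstract}

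\maketitle

\section*{Introduction}

Let $V$ be a smooth connected complex projective variety of dimension $n$, and let $m\in H^2(V,\nz)$ be the class of a line bundle. The effective divisors of class $m$ form a projective scheme $\Hilb^m_V$, which comes with the Abel--Jacobi map
\[
\rho:\Hilb^m_V\longrightarrow\Pic^m_V .
\]
For a curve, $\Hilb^m_V$ is a symmetric product, and the Poincar\'e formula computes the Segre class of $\rho$ from the topology of the curve.

The search for an analogue of this formula in higher dimension was one of the two starting points of D\"urr, Kabanov and Okonek \cite{dko}. Let $\nd\subset \Hilb^m_V\times V$ be the universal divisor, and let $\pi$ be the projection to $\Hilb^m_V$. They construct an obstruction theory with underlying complex $(R\pi_*\OO_\nd(\nd))^\vee$. It is perfect in the sense of \cite{bf} when
\begin{equation}\label{eq:perfect}
H^i(\OO_D(D))=0\quad\text{for all $i\geq2$ and all $D\in\Hilb^m_V$.}
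\end{equation}
In this case there is a virtual fundamental class, and one can form
\[
P^+_V(m):=\rho_*\Big(\sum_i u^i\cap[[\Hilb^m_V]]\Big),
\qquad u:=c_1\big(\OO(\nd)|_{\Hilb^m_V\times\{p\}}\big),
\]
where $p\in V$ is any point. For surfaces, condition \eqref{eq:perfect} always holds and $P^+_V$ is deformation invariant. Chang and Kiem \cite{ck} completed the proof that it is the Seiberg--Witten invariant. Further virtual cycles on Hilbert schemes of surfaces are constructed in \cite{gsy} and \cite{dg}.

This leaves two questions. Which schemes can $\Hilb^m_V$ be? And does the theory continue beyond dimension two? We answer both.

By a theorem of Grothendieck, $\Hilb^m_V$ has the form $\np(\FF)=\operatorname{Proj}\operatorname{Sym}\FF$ for a coherent sheaf $\FF$ on $\Pic^m_V$. Our first result says that there is no other restriction.

\begin{main}\label{thm:A}
Let $\FF$ be a coherent sheaf on an abelian variety $P$, and let $n\geq2$. There exist a smooth projective variety $V$ of dimension $n$ with ample canonical bundle, a class $m$, and an isomorphism $\Pic^m_V\cong P$ such that
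\[
\Hilb^m_V\cong\np(\FF)\quad\text{over }P .
\]
\end{main}

In particular, every closed subscheme of an abelian variety is the entire Hilbert scheme of curves of some class on some surface. The pathologies are not caused by singular curves or by base points.

\begin{main}\label{thm:B}
Let $Z$ be a nonempty closed subscheme of an abelian variety, and let $r\geq\dim Z+6$. There exist a smooth projective surface $V$ and a class $m$ such that
\[
\Hilb^m_V\cong Z\times\np^{r-1},
\]
and such that every divisor of class $m$ is very ample.
\end{main}

The classical example of an obstructed curve on a surface is due to Severi and Zappa; see \cite[Lecture 22]{mu}. Theorem \ref{thm:B} implies Murphy's law over $\nc$ for smooth very ample curves on surfaces. Vakil \cite{va} formulated this law and proved it for many other moduli spaces by means of Mn\"ev's theorem. We use the Fourier--Mukai transform instead, which controls the whole scheme and not only its germs.

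The answer to the second question is negative. We call two pairs $(V,m)$ deformation equivalent if they are joined by a chain of smooth projective families over smooth connected curves, each equipped with a line bundle which represents the classes.

\begin{main}\label{thm:C}
For all $n\geq3$ and $N\geq0$ there are deformation equivalent pairs $(V',m')$ and $(V'',m'')$ of dimension $n$ with the following properties:
\begin{itemize}
\item[i)] $\Hilb^{m'}_{V'}\cong\np^N$, and $H^i(\OO_D(D))=0$ for all its points $D$ and all $i\geq1$;
\item[ii)] $\Hilb^{m''}_{V''}=\emptyset$.
\end{itemize}
Both pairs satisfy \eqref{eq:perfect}, but $P^+_{V'}(m')=1$ and $P^+_{V''}(m'')=0$.
\end{main}

Consequently, in dimension $n\geq 3$ no deformation invariant count of divisors agrees with the naive count whenever the Hilbert scheme is unobstructed. This holds whatever one does in the obstructed cases. After multiplication with a rational threefold, which leaves the Hilbert scheme and its obstruction complex unchanged, every Hilbert scheme of divisors can be deformed to the empty scheme (Corollary \ref{cor:kill}).

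One may still hope to extract invariants from the Picard complex, that is, from the derived direct image of the Poincar\'e bundle on $\Pic^m_V$. This complex determines $\Hilb^m_V$, $\rho$ and $u$, and it also records the higher cohomology groups. We can say exactly what is obtained in this way.

\begin{main}\label{thm:D}
A function of the Picard complex, defined for varieties of all dimensions, is deformation invariant if and only if it depends only on the class of the complex in $K_0(\Pic^m_V)$ modulo algebraic equivalence.
\end{main}

Here the Picard variety is kept fixed; the precise formulation is given in Section \ref{sec:inv}. The Segre class in the Poincar\'e formula and the wall crossing term of \cite{dko} are functions of this kind. The individual invariants $P^\pm_V$ of surfaces are not.

The proofs are elementary, and the outcome in dimension $n\geq3$ is negative: we obtain no new invariants there. Our results say nothing about restricted families of classes. For multiples of the canonical class, for example, Siu's theorem on plurigenera \cite{siu} provides deformation invariants in every dimension.

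\section{Picard complexes}

\subsection{Background material}

All varieties are connected and defined over $\nc$. We fix an abelian variety $P$ and denote by $A$ its dual. Let $\PP$ be the normalized Poincar\'e bundle on $A\times P$. We write $\alpha$ both for a point of $P$ and for the corresponding line bundle on $A$ or on a variety over $A$. By Mukai's theorem \cite{muk}, the functor
\[
\Phi:D^b(A)\longrightarrow D^b(P),\qquad
\GG\longmapsto R pr_{P*}(pr_A^*\GG\otimes\PP)
\]
is an equivalence.

\begin{dfn}
A \emph{marked variety} is a smooth projective variety $V$ together with a morphism $a:V\to A$ such that $a^*:P\to\Pic^0_V$ is an isomorphism. The \emph{Picard complex} of a coherent sheaf $\GG$ on $V$ is
\[
E(\GG):=\Phi(Ra_*\GG).
\]
We put $Q(\GG):=\HH^0(E(\GG)^\vee)$.
\end{dfn}

The complex $E(\GG)$ is the derived direct image of a sheaf on $V\times P$ which is flat over $P$. Hence it is locally a finite complex of vector bundles in degrees $\geq0$. For quasi-coherent sheaves $\MM$ on $P$ there is a natural isomorphism
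\begin{equation}\label{eq:Q}
\Hom(Q(\GG),\MM)\cong H^0\big(V\times P,\,(\GG\boxtimes\MM)\otimes(a\times id)^*\PP\big),
\end{equation}
see \cite[7.7.6]{ega}. In particular, the fibre of $Q(\GG)$ at $\alpha$ is dual to $H^0(\GG\otimes\alpha)$.

Let $L$ be a line bundle of class $m$ on $V$. The map $\alpha\mapsto L\otimes\alpha$ identifies $P$ with $\Pic^m_V$, and one has
\begin{equation}\label{eq:hilb}
\Hilb^m_V\cong\np(Q(L))\quad\text{over }P,
\end{equation}
see \cite[\S\S3--4]{kl}.

We will use two consequences of \eqref{eq:Q}.
\begin{itemize}
\item An exact sequence $0\to\GG\to\GG_0\to\GG_1$ on $V$ induces an exact sequence
\begin{equation}\label{eq:exact}
Q(\GG_1)\longrightarrow Q(\GG_0)\longrightarrow Q(\GG)\longrightarrow0 .
\end{equation}
Indeed, the external tensor product over $\nc$ is exact, and $H^0$ is left exact.
\item If $\GG\neq0$ is locally free, then $\np(\GG)$ is a marked variety. The line bundle $\OO_{\np(\GG)}(1)$ has the same sheaf $Q$ as $\GG$, and in fact the same Picard complex.
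\end{itemize}

\subsection{Transforms of ample line bundles}

\begin{lem}\label{lem:mukai}
For every ample line bundle $M$ on $P$ there is a vector bundle $\GG_M$ on $A$ with $Q(\GG_M)=M$. These bundles have the following properties:
\begin{itemize}
\item[i)] Every morphism $M'\to M$ is induced by a morphism $\GG_M\to\GG_{M'}$.
\item[ii)] If $M$ is globally generated, then for every $\alpha\in P$ a nonzero section of $\GG_M\otimes\alpha$ has no zeros.
\end{itemize}
\end{lem}

\begin{proof}
Put $\GG_M:=\Phi^{-1}(M^{-1})$. All twists of $M^{-1}$ by elements of $\Pic^0_P$ have cohomology only in degree $\dim P$. By Mukai's inversion formula, $\GG_M$ is therefore a vector bundle placed in degree $0$. We have $Q(\GG_M)=M$ by definition, and i) holds because $\Phi$ is fully faithful.

For ii), fix $x\in A$ and put $\PP_x:=\PP|_{\{x\}\times P}=\Phi(\OO_x)$. Restriction to $x$ is the canonical map
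\[
\GG_M\longrightarrow\OO_x\otimes\Hom(\GG_M,\OO_x)^\vee .
\]
Its transform is the canonical map
\[
M^{-1}\longrightarrow\PP_x\otimes H^0(M\otimes\PP_x)^\vee .
\]
The line bundle $M\otimes\PP_x$ is a translate of $M$, hence globally generated. So the last map is injective on every fibre. By base change, its fibre at $\alpha$ is the evaluation of sections of $\GG_M\otimes\alpha$ at $x$.
\end{proof}

\subsection{Complete intersections}

The next lemma is the Enriques--Severi lemma with parameters.

\begin{lem}\label{lem:cut}
Let $W$ be a marked variety of dimension $w$, let $\GG$ be a vector bundle on $W$, and let $H$ be a very ample line bundle. Fix $n$ with $2\leq n\leq w$. For $d\gg0$, the intersection $V$ of $w-n$ general members of $|H^d|$ is a marked variety, and the natural map
\[
Q(\GG|_V)\longrightarrow Q(\GG)
\]
is an isomorphism. If $n<w$, then the canonical bundle of $V$ is ample.
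\end{lem}

\begin{proof}
By the theorems of Bertini and Lefschetz, $V$ is smooth and connected, and $\Pic^0_W\to\Pic^0_V$ is an isomorphism. The last claim follows from adjunction.

Apply Serre duality, and Serre vanishing for the projection $W\times P\to P$. For $d\gg0$ we obtain
\[
H^i(\GG\otimes\alpha\otimes H^{-jd})=0
\qquad\text{for all }i<w,\ j\geq1,\ \alpha\in P .
\]
The Koszul resolution of the ideal sheaf $\mathcal I_V$ now gives $H^i(\mathcal I_V\otimes\GG\otimes\alpha)=0$ for $i\leq1$ and all $\alpha$. Hence $E(\mathcal I_V\otimes\GG)$ is locally a complex of vector bundles in degrees $\geq2$. Its derived tensor product with any sheaf $\MM$ has no hypercohomology in degrees $0$ and $1$. Therefore the right hand side of \eqref{eq:Q} does not change when $\GG$ is replaced by $\GG|_V$.
\end{proof}

\section{Which schemes are Hilbert schemes of divisors}

\subsection{The realization theorem}\label{sec:real}

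\begin{proof}[Proof of Theorem \ref{thm:A}]
Twisting $\FF$ by a line bundle does not change $\np(\FF)$. So we may assume that there is a presentation
\begin{equation}\label{eq:pres}
M_1^{\oplus b_1}\longrightarrow M_0^{\oplus b_0}\longrightarrow\FF\longrightarrow0
\end{equation}
in which $M_0$ and $M_1$ are ample. By Lemma \ref{lem:mukai}, the first map is induced by a morphism of vector bundles
\[
\varphi:\GG_0:=\GG_{M_0}^{\oplus b_0}\longrightarrow\GG_1:=\GG_{M_1}^{\oplus b_1}
\]
on $A$. Pull these bundles back to the marked variety $A\times\np^2$. This does not change $Q(\GG_0)$ and $Q(\GG_1)$. By Lemma \ref{lem:cut} there is a marked surface $S\subset A\times\np^2$ with $Q(\GG_i|_S)=Q(\GG_i)$ for $i=0,1$. Put
\[
\GG:=\ker\big(\varphi|_S:\GG_0|_S\to\GG_1|_S\big).
\]
The kernel of a morphism of vector bundles on a smooth surface is locally free. Comparing \eqref{eq:exact} with \eqref{eq:pres}, we find
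\[
Q(\GG)\cong\FF .
\]

Let $H$ be an ample line bundle on $S$. No twist $H^{-1}\otimes\alpha$ has a section, so $Q(H^{-1})=0$. The marked variety
\[
W:=\np\big(\GG\oplus(H^{-1})^{\oplus n}\big)
\]
has dimension at least $n+1$, and $Q(\OO_W(1))\cong\FF$. A second application of Lemma \ref{lem:cut} yields a marked variety $V\subset W$ of dimension $n$ with ample canonical bundle and $Q(\OO_V(1))\cong\FF$. We take $m:=c_1(\OO_V(1))$ and conclude by \eqref{eq:hilb}.
\end{proof}

Okonek and Teleman \cite[Thm.~25]{ot} proved that the Seiberg--Witten moduli spaces of a K\"ahler surface, for closed perturbations of type $(1,1)$ off the wall, are isomorphic as real analytic spaces to the spaces of effective divisors of fixed class. All these spaces of divisors occur. Together with Theorem \ref{thm:A} this gives:

\begin{cor}
The Seiberg--Witten moduli spaces of projective surfaces, taken with respect to K\"ahler metrics and closed perturbations of type $(1,1)$ off the wall, are exactly the real analytic spaces underlying the schemes $\np(\FF)$, where $\FF$ is a coherent sheaf on an abelian variety.\qed
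\end{cor}

\subsection{Very ample curves}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $Z\subset P$. Choose a very ample line bundle $M_1$ on $P$ and $c\geq1$ such that $\mathcal I_Z\otimes M_1^c$ is globally generated. Put $M_0:=M_1^{c+1}$ and $\FF:=\OO_Z\otimes M_0$. Then there is a presentation \eqref{eq:pres} with $b_0=1$. Let $S$ and $\GG\subset\GG_0|_S$ be as in Section \ref{sec:real}.

For $\alpha\in Z$ the space $H^0(S,\GG\otimes\alpha)$ has dimension one. It is contained in
\[
H^0(S,\GG_0\otimes\alpha)=H^0(A,\GG_{M_0}\otimes\alpha).
\]
By Lemma \ref{lem:mukai} ii), its generator has no zeros.

Put $W:=\np(\GG^{\oplus r})$ and $w:=\dim W$. Then $Q(\OO_W(1))\cong\FF^{\oplus r}$. For $\alpha\in Z$, the sections of $\GG^{\oplus r}\otimes\alpha$ span a trivial subbundle of rank $r$. Hence the complete linear system of $\OO_W(1)\otimes\alpha$ is a linear projection on each fibre of $W\to S$. Its base locus $B_\alpha$ is empty or of codimension $r$, and it defines a smooth morphism
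\[
\psi_\alpha:W\setminus B_\alpha\longrightarrow\np^{r-1}.
\]
Let $V\subset W$ be a general complete intersection surface as in Lemma \ref{lem:cut}, and put $m:=c_1(\OO_V(1))$. Then
\[
\Hilb^m_V\cong\np(\FF^{\oplus r})\cong Z\times\np^{r-1}.
\]
It remains to show that $\psi_\alpha$ embeds $V$ for every $\alpha\in Z$.

The union of the $B_\alpha$ has codimension at least $r-\dim Z>2$, so $V$ does not meet it. Next consider the subschemes $\xi\subset W$ of length two which lie in a fibre of $\psi_\alpha$ for some $\alpha\in Z$. The fibres are smooth of dimension $w-r+1$. So these subschemes form a family of dimension at most
\[
\dim Z+(r-1)+2(w-r+1)\leq 2w-5 .
\]
On the other hand, containing a given $\xi$ imposes $2(w-2)$ conditions on the $w-2$ hypersurfaces which cut out $V$. Hence a general $V$ contains no such $\xi$, and every $\psi_\alpha|_V$ is a closed embedding.
\end{proof}

\begin{cor}[Murphy's law]
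Let $T$ be a scheme of finite type over $\nc$, and let $t\in T$ be a closed point. There are a smooth projective surface $V$ and a smooth very ample curve $D\subset V$ whose Hilbert scheme, in an \'etale neighbourhood of $[D]$, is isomorphic to an \'etale neighbourhood of $(t,0)$ in $T\times\mathbb A^{r-1}$ for some $r$.
\end{cor}

\begin{proof}
We may assume that $T$ is a closed subscheme of $\mathbb A^g$. Let $P$ be an abelian variety of dimension $g$. Choose an \'etale map from a neighbourhood of $0\in P$ to $\mathbb A^g$ which sends $0$ to $t$. Let $Z\subset P$ be the schematic closure of the preimage of $T$. Apply Theorem \ref{thm:B}, and let $D$ be a general member of the linear system over $0\in Z$.
\end{proof}

\section{Deformations}

\subsection{The basic example}

\begin{prop}\label{prop:basic}
Let $N\geq0$. There are deformation equivalent rational threefolds with line bundles, $(V',L')$ and $(V'',L'')$, such that
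\[
R\Gamma(V',L')\cong\nc^{N+1}
\qquad\text{and}\qquad
R\Gamma(V'',L'')\cong\nc^{N+1}[-2].
\]
\end{prop}

\begin{proof}
We construct two families over $\mathbb A^1$ with the same central fibre.

Two forms of degree $N+1$ on $\np^1$ without a common zero define an exact sequence
\[
0\longrightarrow\OO(-N-2)\longrightarrow\OO(-1)^{\oplus2}\longrightarrow\OO(N)\longrightarrow0 .
\]
Multiplying its extension class by $s\in\mathbb A^1$, we obtain a family of vector bundles $\UU_s$ with
\[
\UU_0=\OO(N)\oplus\OO(-N-2),\qquad
\UU_s\cong\OO(-1)^{\oplus2}\quad\text{for }s\neq0 .
\]
Let $f:S_s:=\np(\UU_s)\to\np^1$ be the associated ruled surfaces. Denote the tautological line bundle by $T_s$, and put
\[
K_s:=\omega_f\otimes f^*\OO(-N-2).
\]
Then $Rf_*T_s=\UU_s$ and $Rf_*K_s=\OO(-N-2)[-1]$.

The first family consists of the threefolds $\np(T_s\oplus K_s)$ with their tautological line bundles. For $s\neq0$ the bundle $T_s$ has no cohomology, while
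\[
R\Gamma(K_s)=H^1(\OO(-N-2))[-2]\cong\nc^{N+1}[-2].
\]
We let $(V'',L'')$ be the member over $s=1$.

For the second family we keep the surface $S_0$ fixed. Relative duality gives an isomorphism
\[
\Ext^1(T_0,K_0)\cong\Hom\big(\UU_0,\OO(-N-2)\big),
\]
which sends an extension to its connecting map $f_*T_0\to R^1f_*K_0$. Let $\eta$ be the class which corresponds to the projection onto the second summand of $\UU_0$. For $t\in\mathbb A^1$, let
\[
0\longrightarrow K_0\longrightarrow\EE_t\longrightarrow T_0\longrightarrow0
\]
be the extension with class $t\eta$. The threefolds $\np(\EE_t)$ with their tautological line bundles form a family with central fibre $\np(T_0\oplus K_0)$. For $t\neq0$ the connecting map is surjective with kernel $\OO(N)$. Hence $Rf_*\EE_t\cong\OO(N)$ and $R\Gamma(\EE_t)\cong\nc^{N+1}$. We let $(V',L')$ be the member over $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
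Take the products of the threefolds of Proposition \ref{prop:basic} with $\np^{n-3}$, and pull back the line bundles. Their cohomology does not change, and we keep the notation. The varieties are rational. Hence their structure sheaves have no higher cohomology, and the Hilbert schemes are the complete linear systems
\[
|L'|\cong\np^N\qquad\text{and}\qquad|L''|=\emptyset .
\]
For $D\in|L'|$, the sequence $0\to\OO\to L'\to\OO_D(D)\to0$ shows that $H^i(\OO_D(D))=0$ for $i\geq1$. So the virtual fundamental class is $[\np^N]$. Since $u$ is the hyperplane class, we obtain $P^+_{V'}(m')=1$.
\end{proof}

\begin{rem}
On the common central fibre the line bundle has $h^0=h^1=h^2=N+1$. The first deformation cancels $H^0$ against $H^1$, and the second cancels $H^1$ against $H^2$. Condition \eqref{eq:perfect} fails on this fibre. On a surface with $p_g=0$ no line bundle has both $h^0>0$ and $h^2>0$, so the same exchange cannot take place there.

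The central fibre is a toric threefold of Picard number three. Reducible deformation spaces of toric threefolds of this kind appear in work of Ilten and Robins \cite{ir}.
\end{rem}

\subsection{Stabilization}

From now on $(V',L')$ and $(V'',L'')$ denote the threefolds of Proposition \ref{prop:basic} for $N=0$. Let $m'$ and $m''$ be the classes of the line bundles, and let $D'$ be the unique divisor in $|L'|$.

\begin{cor}\label{cor:kill}
Let $V$ be any smooth projective variety, and let $m$ be the class of a line bundle.
\begin{itemize}
\item[i)] The map $D\mapsto D\times V'+V\times D'$ is an isomorphism
\[
\Hilb^m_V\longrightarrow\Hilb^{m+m'}_{V\times V'} .
\]
It identifies the Abel--Jacobi maps, the classes $u$, and the complexes $R\pi_*\OO_\nd(\nd)$.
\item[ii)] The pair $(V\times V',m+m')$ is deformation equivalent to a pair with empty Hilbert scheme.
\end{itemize}
Hence a deformation invariant which is defined in all dimensions and depends only on the data in {\rm i)} always takes the value it has on the empty scheme.
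\end{cor}

\begin{proof}
Mark $V$ by an Albanese map, and let $L$ be a line bundle of class $m$. By the K\"unneth formula,
\begin{equation}\label{eq:shift}
E(L\boxtimes L')\cong E(L),\qquad E(L\boxtimes L'')\cong E(L)[-2].
\end{equation}
The first isomorphism is given by multiplication with the equation of $D'$. Together with \eqref{eq:hilb} it identifies the Hilbert schemes, the maps $\rho$ and the classes $u$.

The complex $R\pi_*\OO_\nd(\nd)$ is the cone of $R\pi_*\OO\to R\pi_*\OO(\nd)$. On passing to $V\times V'$, this map is tensored with $R\Gamma(\OO_{V'})\to R\Gamma(\OO_{V'}(D'))$. The latter is an isomorphism $\nc\to\nc$, which proves i).

The second isomorphism in \eqref{eq:shift} gives $Q(L\boxtimes L'')=0$. So the Hilbert scheme of $(V\times V'',m+m'')$ is empty, which proves ii).
\end{proof}

\section{The invariants which survive}\label{sec:inv}

\subsection{Statement of the classification}

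In this section a Picard complex means a complex $E(L)\in D^b(P)$, where $L$ is a line bundle on a marked variety of any dimension.

\begin{dfn}
Let $I$ be a function on the set of isomorphism classes of Picard complexes. We call $I$ \emph{deformation invariant} if the following holds. Let $\mathcal V\to C$ be a smooth projective family over a smooth connected curve, let $\mathcal V\to A$ be a morphism which marks every fibre, and let $L$ be a line bundle on $\mathcal V$. Then $I(E(L_c))$ is independent of $c\in C$.
\end{dfn}

For a smooth projective variety $X$, let $K_0(X)/\mathrm{alg}$ be the quotient of $K_0(X)$ by the subgroup generated by the differences $[\GG_c]-[\GG_{c'}]$. Here $\GG$ is a perfect complex on $X\times C$ for a smooth connected curve $C$, and $\GG_c$, $\GG_{c'}$ are two of its derived fibres. The transform $\Phi$ and its inverse commute with base change over $C$. Hence $\Phi$ induces an isomorphism
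\[
K_0(A)/\mathrm{alg}\cong K_0(P)/\mathrm{alg}.
\]

The following is the precise form of Theorem \ref{thm:D}.

\begin{thm}\label{thm:class}
Every element of $K_0(P)/\mathrm{alg}$ is the class of a Picard complex. A function $I$ is deformation invariant if and only if $I(E)$ depends only on the class of $E$ in $K_0(P)/\mathrm{alg}$.
\end{thm}

\subsection{Complexes as direct images}

We need to realize families of complexes by families of varieties. The following fact goes back to Eisenbud and Schreyer \cite{es}. We include the short proof.

\begin{lem}\label{lem:direct}
Let $\GG^\bullet=[\GG^0\to\dots\to\GG^l]$ be a complex of vector bundles on a variety $Y$, with $l\geq1$. There is a nonzero vector bundle $\EE$ on $Y\times\np^l$ such that $Rpr_{Y*}\EE\cong\GG^\bullet$.
\end{lem}

\begin{proof}
Let $\mathcal K^\bullet$ be the Koszul complex of the coordinates on $\np^l$, so that
\[
\mathcal K^{-j}=\Lambda^j\nc^{l+1}\otimes\OO(-j).
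\]
The terms $\GG^i\boxtimes\mathcal K^{-j}$ with $0\leq j\leq i$ form a subcomplex $\mathcal T^\bullet$ of $\GG^\bullet\boxtimes\mathcal K^\bullet$. Filter it by $i$. The graded pieces are the complexes
\[
\GG^i\boxtimes\big[\mathcal K^{-i}\to\dots\to\mathcal K^0\big],
\]
placed in degrees $0,\dots,i$. Each is a resolution of $\GG^i\boxtimes\Omega^i_{\np^l}$. Hence $\mathcal T^\bullet$ is quasi-isomorphic to a vector bundle $\EE_0$ in degree $0$.

The line bundles $\OO(-j)$ with $1\leq j\leq l$ have no cohomology. So the inclusion of the terms with $j=0$ induces an isomorphism $\GG^\bullet\cong Rpr_{Y*}\EE_0$. We take $\EE:=\EE_0\oplus(\OO_Y\boxtimes\OO(-1))$.
\end{proof}

\begin{cor}\label{cor:family}
Let $C$ be a smooth connected curve or a point, and let $\GG$ be a perfect complex on $A\times C$. For every $j\gg0$ there is a smooth projective family of marked varieties over $C$, with a line bundle $L$, such that
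\[
E(L_c)\cong\Phi(\GG_c)[-2j]\qquad\text{for all }c\in C .
\]
\end{cor}

\begin{proof}
The variety $A\times C$ is smooth and quasi-projective. So $\GG$ is represented by a bounded complex of vector bundles, and for $j\gg0$ its shift $\GG[-2j]$ lies in nonnegative degrees. Let $\EE$ be the bundle which Lemma \ref{lem:direct} assigns to this shift. The family $\np(\EE)\to C$ with its tautological line bundle has the required property by base change.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The first claim follows from Corollary \ref{cor:family}, since even shifts do not change classes in $K_0$. The Picard complexes of a family over $C$ are the fibres of a perfect complex on $P\times C$. So every function of the class in $K_0(P)/\mathrm{alg}$ is deformation invariant.

Conversely, let $I$ be deformation invariant. By Proposition \ref{prop:basic} and \eqref{eq:shift}, the shift $E[-2]$ of a Picard complex $E$ is again a Picard complex, and
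\[
I(E)=I(E[-2]).
\]
In view of Corollary \ref{cor:family}, we may therefore define
\[
J(\GG):=I\big(\Phi(\GG)[-2j]\big),\qquad j\gg0,
\]
for every $\GG\in D^b(A)$. We have $I(E(L))=J(Ra_*L)$ for every line bundle $L$ on a marked variety. By the same corollary, $J$ is constant on the fibres of any perfect complex on $A\times C$. It suffices to show that $J$ factors through $K_0(A)/\mathrm{alg}$.

Write $\GG\sim\GG'$ if $J(\GG\oplus\HH)=J(\GG'\oplus\HH)$ for all $\HH\in D^b(A)$. The equivalence classes form a commutative monoid $\Gamma$ under direct sum, and $J$ factors through $\Gamma$. Any two fibres of a perfect complex on $A\times C$ are equivalent.

Consider a distinguished triangle
\[
\GG'\longrightarrow\GG\longrightarrow\GG''\stackrel{\delta}{\longrightarrow}\GG'[1].
\]
The shifted cone of $t\delta$ is a perfect complex on $A\times\mathbb A^1$. Its fibre at $t=1$ is $\GG$, and its fibre at $t=0$ is $\GG'\oplus\GG''$. Hence
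\[
\GG\sim\GG'\oplus\GG'' .
\]
For the triangle $\GG\to0\to\GG[1]$ this gives $\GG\oplus\GG[1]\sim0$, so $\Gamma$ is a group. The map $D^b(A)\to\Gamma$ is additive on distinguished triangles and constant in families. It therefore factors through $K_0(A)/\mathrm{alg}$, and so does $J$.
\end{proof}

\begin{rem}
Let $V$ be a surface with $p_g(V)=q(V)=0$ and canonical class $k$. The classes $0$ and $k$ have Picard complexes $\nc$ and $\nc[-2]$, which agree in $K_0$ of a point. But $P^+_V(0)=1$ and $P^+_V(k)=0$. Thus the Poincar\'e invariant of a surface contains more than the class of the Picard complex. Proposition \ref{prop:basic} joins exactly these two complexes by a deformation of threefolds.
\end{rem}

\end{document}
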